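# A short proof of an exponential bound on semi-ladder orders in powers of planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semi-ladders are order-like configurations that generalize both half graphs and co-matchings. Sokołowski (Electron. J. Comb.; 2023) proved that a distance-$d$ semi-ladder in a planar graph has order at most $d^{O(d)}$. His proof combines a hierarchy of topological structures, called cages, with a polynomial bound on neighborhood complexity. We give a short, self-contained proof that needs neither ingredient. It also improves the bound to $2^{O(d)}$, which matches the known lower bound up to the constant in the exponent.

## 1 Introduction

Many hard graph problems become tractable on sparse inputs, often because some configuration cannot grow large in a sparse graph. For problems about distances, one such configuration is the semi-ladder.

**Definition 1.** Let $d,\ell\ge 1$ be integers. Pairwise different vertices $a_1,\dots,a_\ell,b_1,\dots,b_\ell$ of a graph form a **distance-$d$ semi-ladder** of order $\ell$ if
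$$\operatorname{dist}(b_i,a_j)\le d\ \text{ for all } i<j,\qquad \operatorname{dist}(b_i,a_i)>d\ \text{ for all } i.$$
It is a **half graph** if also $\operatorname{dist}(b_i,a_j)>d$ for all $i>j$, and a **co-matching** if $\operatorname{dist}(b_i,a_j)\le d$ for all $i>j$.

In a nowhere dense class of graphs, the orders of these objects are bounded in terms of $d$. This was shown by Adler and Adler [1] for half graphs, and by Fabiański et al. [7] for semi-ladders. The latter bound controls the running time of their algorithm for the distance-$d$ dominating set problem, so its growth rate is of interest. Sokołowski [12] estimated this rate in several classes, with the following main result.

**Theorem 1 ([12]).** *Distance-$d$ semi-ladders in planar graphs have order at most $d^{O(d)}$.*

He also constructed, for every $d\ge1$, a planar graph with a distance-$d$ half graph of order $2^{\lceil d/2\rceil}$, and posed the problem of closing the gap.

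His proof of Theorem 1 first bounds the neighborhood complexity of planar graphs by a polynomial. It then extracts six successively more structured kinds of cages from the semi-ladder. The first part now has a short replacement based on VC-dimension, given by Joret and Rambaud [8]. We know of no earlier proof that avoids the second part. Among related results, Bourneuf and Pilipczuk [3] treat edge-weighted minor-free graphs, with a bound that here becomes $2^{\operatorname{poly}(d)}$. Kluk et al. [9] obtain a polynomial bound for the special case of co-matchings in planar graphs.

**Our results.** We prove Theorem 1 in a stronger form.

**Theorem 2.** *For every $d\ge1$, every distance-$d$ semi-ladder in a planar graph has order at most $2^{26d}$.*

Together with the construction of [12], this shows that the maximum orders of distance-$d$ half graphs and semi-ladders in planar graphs are both $2^{\Theta(d)}$.

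The proof makes one extremal choice and then uses planarity twice. We choose vertices $p,q$ and radii $\alpha,\beta$ so that many indices $i$ satisfy $\operatorname{dist}(p,a_i)=\alpha$ and $\operatorname{dist}(q,b_i)=\beta$, with an exponential penalty on $\alpha+\beta$. If $\alpha+\beta>d$, six random indices yield a $K_{3,3}$ minor. If $\alpha+\beta\le d$, then $p\ne q$, and a cycle of length at most $4d$ separates $a_i$ from $b_i$ for a quarter of the chosen indices. Such a cycle can separate at most $3^{4d-1}$ of these pairs.

Several ingredients come from earlier work:

- The triangle-inequality argument of Subsection 3.1 is that of [7, 12]. The cyclic order of shortest paths around a root is also used in [12].
- Encoding distances to a cycle by their increments is standard; compare [10].
- The extremal choice adapts the passage to a spread family, as used for sunflowers by Alweiss, Lovett, Wu and Zhang [2].
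- Subsection 3.3 combines the sampling method of Clarkson and Shor [6] with the construction of minors from balls, as in [4, 5].

The main departure from [12] is that we optimize two roots together, one for each side of the semi-ladder. In a cage, both roots lead to the vertices $a_i$.

## 2 Preliminaries

**Distances.** Graphs are finite, simple and undirected. We write $\operatorname{dist}(x,y)$ for the number of edges of a shortest path from $x$ to $y$, or $+\infty$ if there is no such path. A single vertex counts as a shortest path.

**Planar graphs.** We use only the following two textbook facts (see [11]). The second is a form of the Jordan curve theorem.

- **(P1)** A planar graph has no $K_{3,3}$ minor. That is, it has no six pairwise disjoint, non-empty, connected vertex sets $U_1,U_2,U_3,W_1,W_2,W_3$ with an edge between every $U_u$ and every $W_v$.
- **(P2)** In a plane graph, a cycle $C$ splits the rest of the plane into two open regions. Every path with ends in different regions contains a vertex of $C$. Let $e,e'$ be the edges of $C$ at a vertex $p$. In the clockwise order around $p$, the edges strictly between $e$ and $e'$ leave $p$ into one region, and those strictly between $e'$ and $e$ leave into the other.

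## 3 Upper bound for planar graphs

In this section we prove Theorem 2. Subsections 3.1 and 3.2 contain the arguments that are valid in every graph. Subsection 3.3 applies (P1), and Subsection 3.4 applies (P2) and finishes the proof.

From now on, $G$ is a plane graph with a distance-$d$ semi-ladder $a_1,\dots,a_\ell,b_1,\dots,b_\ell$.

### 3.1 Rungs

For all $i<j$, fix a shortest path $R_{i,j}$ from $b_i$ to $a_j$, and call it a **rung**. Every rung has length at most $d$.

**Lemma 3.** *Every vertex $x$ of $R_{i,j}$ satisfies $\operatorname{dist}(x,a_j)<\operatorname{dist}(x,a_i)$ and $\operatorname{dist}(x,b_i)<\operatorname{dist}(x,b_j)$.*

*Proof.* We have $\operatorname{dist}(b_i,x)+\operatorname{dist}(x,a_j)\le d$. If the first inequality failed, the triangle inequality would give $\operatorname{dist}(b_i,a_i)\le d$. If the second failed, it would give $\operatorname{dist}(b_j,a_j)\le d$. $\square$

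**Lemma 4.** *Let $C$ be a cycle through a vertex $p$, and let $J$ be a set of indices such that all $a_i$ with $i\in J$ are at the same finite distance from $p$. If $R_{i,j}$ contains a vertex of $C$ for all $i<j$ in $J$, then $|J|\le 3^{|V(C)|-1}$.*

*Proof.* By Lemma 3, the functions $x\mapsto\operatorname{dist}(x,a_i)$ on $V(C)$ are pairwise different for $i\in J$. They agree at $p$, and each changes by $-1$, $0$ or $1$ along every edge of $C$. There are at most $3^{|V(C)|-1}$ such functions. $\square$

### 3.2 Frames

Let $K:=2^9$.

**Definition 2.** A **frame** is a quadruple $(p,q,\alpha,\beta)$, where $p,q$ are vertices, possibly equal, and $\alpha,\beta\ge0$ are integers. Its **support** is
$$I=\{\,i \mid \operatorname{dist}(p,a_i)=\alpha\ \text{ and }\ \operatorname{dist}(q,b_i)=\beta\,\},$$
and its **weight** is $|I|\cdot K^{-\alpha-\beta}$.

Only finitely many frames have positive weight, and $(a_1,b_1,0,0)$ is one of them. We fix a frame $(p,q,\alpha,\beta)$ of **maximum weight**, denote its support by $I$, and put $n:=|I|$. By the next lemma, it is enough to bound $n$.

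**Lemma 5.** $\ell\le 2+2K^{2d}n$.

*Proof.* Every index $i$ with $1<i<\ell$ lies in the support of a frame $(b_1,a_\ell,\alpha',\beta')$ with $\alpha',\beta'\le d$. This frame has weight at most $n$, so its support has at most $nK^{\alpha'+\beta'}$ elements. Hence
$$\ell-2\le n\,(1+K+\dots+K^d)^2\le 2K^{2d}n. \qquad\square$$

For $i\in I$ and a vertex $x$, define
$$f_i(x):=\alpha-\operatorname{dist}(x,a_i),\qquad g_i(x):=\beta-\operatorname{dist}(x,b_i).$$
Thus $f_i(x)$ measures how much closer to $a_i$ we get by moving from $p$ to $x$. Maximality of the weight implies that such a move helps only a few indices.

**Lemma 6.** *Let $X\subseteq V(G)$ and $h\colon X\to\{1,2,\dots\}$. Suppose that for every $k\ge1$, at most $2k+1$ vertices $x\in X$ have $h(x)\le k$. Then at most $n/128$ indices $i\in I$ satisfy $f_i(x)\ge h(x)$ for some $x\in X$. The same holds with $g_i$ in place of $f_i$.*

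*Proof.* Fix a vertex $x$ and an integer $k\ge1$. The indices $i\in I$ with $f_i(x)=k$, if there are any, lie in the support of the frame $(x,q,\alpha-k,\beta)$. This frame has weight at most $nK^{-\alpha-\beta}$, so there are at most $nK^{-k}$ such indices.

If $f_i(x)=k\ge h(x)$, then $x$ is one of at most $2k+1\le3^k$ vertices. The number of indices in question is therefore at most
$$\sum_{k\ge1}3^k\cdot nK^{-k}=\frac{3n}{509}<\frac n{128}.$$
For $g_i$, use the frames $(p,x,\alpha,\beta-k)$. $\square$

For each $i\in I$, fix a shortest path $P_i$ from $p$ to $a_i$ and a shortest path $Q_i$ from $q$ to $b_i$.

**Corollary 7.** *Every shortest path $S$ in $G$ meets $P_i-p$ for at most $n/128$ indices $i\in I$, and meets $Q_i-q$ for at most $n/128$ indices $i\in I$.*

*Proof.* Let $X$ consist of the vertices of $S$ that lie on some $P_i-p$, and let $h(x):=\operatorname{dist}(p,x)$. Any two vertices of $X$ with $h\le k$ are at most $2k$ apart along $S$, so there are at most $2k+1$ of them. If $x\in X$ lies on $P_i$, then $f_i(x)=h(x)$. Lemma 6 gives the first statement, and the second is symmetric. $\square$

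### 3.3 Radii of the frame

**Lemma 8.** *If $n\ge2$, then $\alpha+\beta\le d$. In particular, $p\neq q$.*

*Proof.* The second statement follows from the first, since $\operatorname{dist}(a_i,b_i)>d$ for $i\in I$. Suppose then that $\alpha+\beta>d$.

Let $I^-$ consist of the $\lfloor n/2\rfloor$ smallest elements of $I$, and let $I^+$ consist of the others. Both sets have at least $n/3$ elements. Choose $i_1,i_2,i_3\in I^-$ and $j_1,j_2,j_3\in I^+$ uniformly and independently at random, and consider the list of functions
$$g_{i_1},\ g_{i_2},\ g_{i_3},\ f_{j_1},\ f_{j_2},\ f_{j_3}.$$
Label its entries, in this order, by the colors $1,2,3,1',2',3'$. Call a pair $(u,v)\in\{1,2,3\}^2$ **good** if, at every vertex of $R_{i_u,j_v}$, the function $h:=\max(g_{i_u},f_{j_v})$ is strictly larger than each of the four entries labeled neither $u$ nor $v'$.

**Claim 8.1.** *With positive probability, all nine pairs are good.*

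*Proof of Claim.* Fix $(u,v)$ and condition on $i_u$ and $j_v$. At each step along $R_{i_u,j_v}$, the function $g_{i_u}$ decreases by $1$ and $f_{j_v}$ increases by $1$. Their sum on this rung is
$$\alpha+\beta-\operatorname{dist}(b_{i_u},a_{j_v})\ge1.$$
So on the rung, $h$ takes only positive integer values, each at most twice. By Lemma 6, any one of the other four entries is at least $h$ somewhere on the rung with probability at most $\frac{n/128}{n/3}=\frac3{128}$. Hence some pair fails to be good with probability at most $9\cdot4\cdot\frac3{128}<1$. $\lrcorner$

Fix an outcome in which all pairs are good. Color each vertex of the nine rungs by the label of the entry that is largest at this vertex, breaking ties in favor of the earliest entry. Then $R_{i_u,j_v}$ uses only the colors $u$ and $v'$. Its vertices of color $u$ are those where $g_{i_u}\ge f_{j_v}$, and they form a prefix.

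The vertex $b_{i_u}$ lies on both $R_{i_u,j_1}$ and $R_{i_u,j_2}$, so it has color $u$. Likewise, $a_{j_v}$ has color $v'$. Therefore each $R_{i_u,j_v}$ consists of a non-empty prefix of color $u$ followed by a non-empty suffix of color $v'$.

Every color class is thus a union of three paths with a common end, so it is non-empty and connected. Moreover, the classes $u$ and $v'$ are joined by an edge of $R_{i_u,j_v}$. This contradicts (P1). $\square$

### 3.4 Separating cycles

**Lemma 9.** $n\le4\cdot3^{4d-1}$.

*Proof.* The right-hand side is at least $108$, so assume that $n\ge100$. By Lemma 8, we have $\alpha\le d$ and $p\ne q$. Also $\alpha\ge1$, because the vertices $a_i$ are different. Let $e_i$ be the first edge of $P_i$.

Let $r:=\min I$. Discard from $I$ the index $r$ and every index $i$ with $q\in P_i$. By Corollary 7, applied to the single vertex $q$, at least $\frac{127}{128}n-1$ indices remain. Sort them by the clockwise position of $e_i$ around $p$, starting at any edge and breaking ties arbitrarily. Write the sorted list as
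$$s,\ B_1,\ t,\ B_2,$$
where $s,t$ are indices and the sizes of the blocks $B_1,B_2$ differ by at most one. Each block has at least $\frac12\left(\frac{127}{128}n-4\right)\ge n/3$ elements. We have $e_s\ne e_t$, since otherwise all paths $P_i$ with $i\in B_1$ would share their second vertex, contrary to Corollary 7.

**Claim 9.1.** *The union $P_s\cup R_{r,s}\cup R_{r,t}\cup P_t$ contains a cycle $C$ of length at most $4d$ that uses $e_s$ and $e_t$ and avoids $q$.*

*Proof of Claim.* The vertex $p$ is equally far from $a_r,a_s,a_t$, and $q$ is equally far from $b_r,b_s,b_t$. By Lemma 3, the rungs $R_{r,s}$ and $R_{r,t}$ avoid both $p$ and $q$. The paths $P_s$ and $P_t$ avoid $q$, as $s$ and $t$ were not discarded. Hence
$$(P_s-p)\cup R_{r,s}\cup R_{r,t}\cup(P_t-p)$$
is a connected subgraph of $G-\{p,q\}$. It contains a path between the second vertices of $P_s$ and $P_t$, which are different. Adding $e_s$ and $e_t$ closes this path into a cycle. Its length is at most $2\alpha+2d\le4d$. $\lrcorner$

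Let $D$ be the region of $C$ that does not contain $q$. By (P2), one of the two blocks, call it $B$, has the following property: for every $i\in B$, the edge $e_i$ either belongs to $\{e_s,e_t\}$ or leaves $p$ into $D$.

Let $J$ be the set of those $i\in B$ for which both $P_i-p$ and $Q_i-q$ are disjoint from $C$. Since $C$ is covered by four shortest paths, Corollary 7 gives
$$|J|\ge\frac n3-8\cdot\frac n{128}\ge\frac n4.$$

Let $i\in J$. The path $P_i-p$ avoids $C$, so $e_i\notin\{e_s,e_t\}$. Thus $P_i$ enters $D$ and stays there, which gives $a_i\in D$. The path $Q_i$ avoids $C$ altogether, so $b_i$ lies in the other region, together with $q$.

By (P2), every rung $R_{i,j}$ with $i<j$ in $J$ therefore contains a vertex of $C$. Lemma 4 yields $n/4\le|J|\le3^{4d-1}$. $\square$

*Proof of Theorem 2.* By Lemmas 5 and 9,
$$\ell\le2+2\cdot2^{18d}\cdot4\cdot3^{4d-1}\le3\cdot81^d\cdot2^{18d}\le2^{26d}.\qquad\square$$

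Since $2^{26d}\le d^{26d}$ for $d\ge2$, Theorem 1 follows.

## 4 Conclusions

We bounded the order of distance-$d$ semi-ladders in planar graphs by $2^{O(d)}$, using one extremal choice, the exclusion of $K_{3,3}$, and the Jordan curve theorem. The argument leaves two questions unanswered.

- What is the correct base of the exponent? Theorem 2 and the construction of [12] place it between $\sqrt2$ and $2^{26}$. We made no attempt to optimize the constant.
- Is the $\varepsilon$-scatter dimension of edge-weighted planar graphs, the metric counterpart of the semi-ladder order studied in [3], at most $2^{O(1/\varepsilon)}$? Our proof uses unit edge lengths and exact equality of distances, so it does not apply directly.
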